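\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\Fs}{\mathcal{F}^\sharp}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}

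\title[Almost global decay for NLS with a non-generic potential]
{A short proof of almost global decay for NLS\\ with non-generic potentials in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Schr\"odinger equation, zero-energy resonance, Darboux factorization, vector field}

\begin{document}

\begin{abstract}
Polneau recently showed that solutions of size $\eps$ of the cubic nonlinear Schr\"odinger equation on the line, with a non-generic potential $V$ having no bound states and no particular symmetry, decay like $t^{-1/2}$ up to time $\exp(\frac{1}{c\eps^2})$. We give a short proof of this theorem, including the bounds on the profile. It needs only $\jx^2V\in L^1$, instead of $\jx^\gamma V\in L^1$ with $\gamma>5/2$.

The zero-energy resonance $\varphi$ is positive, and we use the vector field $x-2it(\partial_x-\varphi'/\varphi)$. Up to an operator bounded on $L^2$, it corresponds to differentiation of the profile in frequency. It acts on the cubic term as the Galilean vector field does, with one explicit localized error. These two identities replace the analysis of the nonlinear spectral distribution.
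\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%-----------------------------------------------
\section{Introduction}

This note concerns small solutions $u:\R_t\times\R_x\to\C$ of
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+Hu\pm|u|^2u=0,\qquad H:=-\partial_{xx}+V(x),\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $V$ is real and decays at infinity. The potential is called \emph{non-generic} when $H\varphi=0$ has a bounded solution $\varphi\not\equiv0$, the zero-energy resonance. Our purpose is to give an elementary proof of the decay theorem of Polneau \cite{Pol} for such potentials.

\subsection{Known facts}
The Cauchy theory is classical, see \cite[Chapters 4 and 6]{Caz}. For real $V\in L^1$, either sign, and any $u_0\in H^1(\R)$, equation \eqref{NLS} has exactly one solution $u\in C(\R,H^1)$. This solution conserves
\begin{equation}\label{conserved}
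\int|u|^2\,dx\qquad\text{and}\qquad
\int\frac12|\partial_xu|^2+\frac12V|u|^2\pm\frac14|u|^4\,dx .
\end{equation}

For $V=0$, small localized solutions decay like $t^{-1/2}$ and undergo modified scattering. This is due to Hayashi and Naumkin \cite{HN}, and Kato and Pusateri \cite{KP} gave a proof in frequency space. Generic potentials were treated by Germain, Pusateri and Rousset \cite{GPR} and by Chen and Pusateri \cite{CP1}, among others. For non-generic potentials, the global results of Naumkin \cite{Nau} and of Chen and Pusateri \cite{CP2} require symmetry, and that of Stewart \cite{Ste} requires the solution to stay orthogonal to the resonance.

Polneau \cite{Pol} dispensed with these conditions on an exponentially long time interval, the time scale found by Murphy and Pusateri \cite{MP} for cubic terms without gauge invariance. The proof in \cite{Pol} follows \cite{CP2}. It splits the nonlinear spectral distribution, which is the integral of a product of four generalized eigenfunctions, into singular and regular pieces. These are estimated with pseudo-differential bounds, local decay, smoothing and restriction inequalities, and multilinear stationary phase.

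\subsection{Main result}
The following is \cite[Theorem 1.1]{Pol}, except that the exponent $\gamma>5/2$ assumed there is lowered to $2$. We write $\Fs$ for the modified distorted Fourier transform of \cite{Pol}, whose definition is recalled in Section~\ref{ssec:sharp}.

\begin{theorem}\label{mainthm}
Let $V$ be a real potential such that
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $H\varphi=0$ has a bounded solution $\varphi\not\equiv0$;
\item\label{H2} $H$ has no eigenvalues;
\item\label{H3} $\jx^2V\in L^1(\R)$.
\end{enumerate}
There are $\eps_0,c>0$, depending only on $V$, with the following property. Suppose that
\[
\|u_0\|_{H^1}+\|xu_0\|_{L^2}=\eps\le\eps_0 .
\]
Then \eqref{NLS} has a unique solution $u\in C(\R,H^1(\R))$. For $|t|\le T_\eps:=\exp(\frac1{c\eps^2})$, this solution and its profile $f(t):=e^{-itH}u(t)$ obey
\begin{gather}
\|u(t)\|_{L^\infty_x}\lesssim\eps\jt^{-1/2},\label{maindecay}\\
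\|\Fs f(t)\|_{L^\infty_k}+\jt^{-1/4}\|\partial_k\Fs f(t)\|_{L^2_k}\lesssim\eps.\label{mainprofile}
\end{gather}
\end{theorem}

The proof quotes only the Cauchy theory above and the basic spectral theory of $H$, stated at the beginning of Sections~\ref{ssec:res} and~\ref{ssec:dft}. No lemma of \cite{Pol} is used.

\subsection{Ideas of the proof}
\subsubsection{Bootstrap space}
We propagate the norm in \eqref{mainprofile}, as \cite{Pol} does, but for the standard distorted transform $\wt f=\Ft f$. This function may jump at $k=0$. The jump does no harm, because we differentiate and integrate on the two half-lines separately. The transform $\Fs$ is needed only to state the conclusion.

\subsubsection{Linear theory}
By \ref{H2} the resonance has no zeros. Hence $H=D^*D$, where $D=\partial_x-w$ and $w=\varphi'/\varphi$. The eigenvalue equation becomes a first order system with the integrable coefficient $w$, and this system is regular at $k=0$. We set
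\begin{equation}\label{defJ}
J_t:=x-2itD
\end{equation}
and prove that
\begin{equation}\label{introid}
\partial_k\big(e^{-itk^2}\Ft g\big)=e^{-itk^2}\big(-i\,\cG J_tg+\cE g\big),\qquad k\neq0 .
\end{equation}
Here $\cG$ is an isometry of $L^2$, up to a constant, and $\cE$ is bounded on $L^2$. Neither depends on $t$.

\subsubsection{Nonlinear estimates}
The product rule gives
\begin{equation}\label{introcubic}
J_t(|u|^2u)=2|u|^2J_tu-u^2\overline{J_tu}-4itw|u|^2u .
\end{equation}
The first two terms are those of the flat problem. The third is integrable in $x$ and has size $\eps^3t^{-1/2}$, so its Duhamel integral is $O(\eps^3t^{1/4})$ in $L^2$. For the $L^\infty$ bound we regard $\Ft(|u|^2u)$ as an oscillatory integral in the single variable $x$. The lemma that gives the linear decay then shows that it is $O(\eps^3t^{-1})$.

\subsubsection{Origin of the tools}
The factorization $H=D^*D$ is the classical one of Darboux, see \cite{Dei}. L\"uhrmann and Schlag \cite{LS} used such a factorization to handle a threshold resonance in a nonlinear decay problem. The first order system is that of Zakharov and Shabat, and its application to non-generic potentials is developed by Frayer, Hryniv, Mykytyuk and Perry \cite{FHMP}.

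Vector fields adapted to a potential appear in \cite{CGV}. The closest method is Stewart's \cite{Ste}, which also avoids the nonlinear spectral distribution. It compares the vector field of $H$ with $x-2it\partial_x$, and controls the errors by Strichartz estimates and by the improved local decay that comes from orthogonality to the resonance. With $D$ in place of $\partial_x$, the error in the comparison \eqref{introid} does not grow in time, and no improved decay is needed. Finally, we take from \cite{Pol} the observation that time oscillation controls a localized source at the price of $t^{1/4}$.

\subsubsection*{Organization of the paper}
Section~\ref{sec:linear} proves \eqref{introid}, and Section~\ref{sec:est} contains two bounds for oscillatory integrals. Section~\ref{sec:nonlin} sets up the bootstrap. The $L^2$ and $L^\infty$ estimates are in Sections~\ref{sec:L2} and~\ref{sec:Linf}, and Section~\ref{sec:boot} concludes.

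\subsection*{Notation}
Throughout, $\jx=(1+x^2)^{1/2}$, $\|\cdot\|_p$ is the $L^p$ norm, and the constants implied by $\lesssim$ and $\simeq$ depend only on $V$. We put $\Sigma=\{g\in H^1:xg\in L^2\}$ and note that $\Sigma\subset L^1\cap L^\infty$. Unless it is applied to $\Fs f$, the symbol $\partial_k$ denotes the derivative on $\R\setminus\{0\}$.

%-----------------------------------------------
\section{Linear theory and distorted Fourier transforms}\label{sec:linear}

\subsection{The zero-energy resonance}\label{ssec:res}
The operator $H$ is defined by the form $q(g)=\int|g'|^2+V|g|^2$ on $H^1$, and its essential spectrum is $[0,\infty)$. Thus \ref{H2} implies $q\ge0$.

\begin{lemma}\label{lem:res}
The resonance can be normalized so that $\varphi\simeq1$, $\varphi(+\infty)=1$ and $a:=\varphi(-\infty)>0$. The function $w=\varphi'/\varphi$ is continuous, tends to $0$ at infinity, and satisfies $\jx w\in L^1$. With $D=\partial_x-w$ and $D^*=-\partial_x-w$, we have $H=D^*D$ and $q(g)=\|Dg\|_2^2$.
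\end{lemma}

\begin{proof}
We may take $\varphi$ real. Since $\varphi''=V\varphi\in L^1$, the derivative $\varphi'$ has limits at $\pm\infty$, and they vanish because $\varphi$ is bounded. So $\varphi'(x)=\int_{\pm\infty}^xV\varphi$, and \ref{H3} gives $\jx\varphi'\in L^1$. In particular the limits $\varphi(\pm\infty)$ exist. If $\varphi(+\infty)=0$, then for $x\ge0$
\[
\sup_{y\ge x}|\varphi(y)|\le\sup_{y\ge x}|\varphi(y)|\int_x^\infty y|V(y)|\,dy .
\]
This forces $\varphi$ to vanish for large $x$, hence everywhere, which is excluded. Likewise $\varphi(-\infty)\ne0$.

Suppose that $\varphi(x_0)=0$. Let $g_n=\mathbf 1_{\{x>x_0\}}\varphi(x)\chi(x/n)$, where $\chi\in C_c^\infty$ is real and equals $1$ near $0$. Fix a real $h\in C_c^\infty$ with $h(x_0)=1$. For large $n$, integration by parts gives
\[
q(g_n)=n^{-2}\int_{x_0}^\infty\varphi^2\,\chi'(x/n)^2\,dx=O(1/n),\qquad q(g_n,h)=-\varphi'(x_0).
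\]
The Cauchy--Schwarz inequality for $q\geq0$ yields $\varphi'(x_0)=0$, so again $\varphi\equiv0$. Therefore $\varphi$ has no zeros, and the claims on $\varphi$ and $w$ follow. The last two identities follow from $V=w'+w^2$.
\end{proof}

\subsection{The standard distorted Fourier transform}\label{ssec:dft}
We recall the textbook construction, see \cite{DT} and \cite[Chapter 5]{Yaf}. For real $k\neq0$, the Jost function $\psi_\pm(x,k)$ is the solution of $H\psi=k^2\psi$ asymptotic to $e^{\pm ikx}$ as $x\to\pm\infty$. The scattering coefficients are determined by
\begin{equation}\label{TR}
T(k)\psi_\pm(x,k)=\psi_\mp(x,-k)+R_\mp(k)\psi_\mp(x,k).
\end{equation}
One defines
\[
\cK(x,k)=T(|k|)\,\psi_\pm(x,|k|)\quad\text{for }\pm k>0,\qquad
\Ft g(k)=\wt g(k)=\int\overline{\cK(x,k)}\,g(x)\,dx .
\]
The eigenfunction expansion theorem states that, if $\jx V\in L^1$ and $H$ has no eigenvalues, then $\Ft$ extends to a unitary map $L^2(dx)\to L^2(\frac{dk}{2\pi})$ which turns $H$ into multiplication by $k^2$. In particular, for $g\in H^1$,
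\begin{equation}\label{expansion}
\|k\wt g\|_2^2=2\pi\|Dg\|_2^2,\qquad \wt g\in L^1,\qquad g(x)=\int\cK(x,k)\,\wt g(k)\,\frac{dk}{2\pi}.
\end{equation}
The next lemma contains every bound on $\cK$ that we need.

\begin{lemma}\label{lem:kernel}
There are functions $\alpha(x,k)$ and $\beta(x,k)$, of class $C^1$ in $k\ne0$, such that
\begin{equation}\label{symbols}
|b|\lesssim1,\qquad|\partial_xb|\lesssim\jx|w(x)|\qquad\text{for }b\in\{\alpha,\beta,\partial_k\alpha,\partial_k\beta\},
\end{equation}
and $\cK=\alpha e^{ikx}+\beta e^{-ikx}$. Moreover, the kernel $\cL:=\alpha e^{ikx}-\beta e^{-ikx}$ satisfies
\begin{equation}\label{dirac}
D\cK=ik\cL,\qquad D^*\cL=-ik\cK .
\end{equation}
\end{lemma}

\begin{proof}
For $k\in\R$, let $z_\pm=(\alpha_\pm,\beta_\pm)^{T}$ solve
\begin{equation}\label{ZS}
\partial_xz_\pm=Qz_\pm,\qquad z_\pm(\pm\infty,k)=\begin{pmatrix}1\\0\end{pmatrix},\qquad
Q=w(x)\begin{pmatrix}0&e^{-2ikx}\\e^{2ikx}&0\end{pmatrix}.
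\end{equation}
We have $|Q|=|w|$ and $|\partial_kQ|=2|xw|$. So the $n$th term of the Picard series for $z_\pm$ is at most $\|w\|_1^n/n!$, and its $k$-derivative is at most $2\|xw\|_1\|w\|_1^{n-1}/(n-1)!$. Hence $z_\pm$ is $C^1$ in $k\in\R$ and $|z_\pm|+|\partial_kz_\pm|\lesssim1$, also at $x=\mp\infty$. The equation then gives $|\partial_xz_\pm|+|\partial_x\partial_kz_\pm|\lesssim\jx|w|$.

The quantity $|\alpha_\pm|^2-|\beta_\pm|^2$ is constant in $x$ and so equals $1$. Thus $d_\pm(k):=\alpha_\pm(\mp\infty,k)$ satisfies $|d_\pm|\ge1$, and \eqref{symbols} holds for
\[
(\alpha,\beta):=(\alpha_\pm,\beta_\pm)/d_\pm(k),\qquad\pm k>0 .
\]
For any solution $(\alpha,\beta)$ of the system in \eqref{ZS}, differentiation shows that the pair $\alpha e^{ikx}+\beta e^{-ikx}$, $\alpha e^{ikx}-\beta e^{-ikx}$ obeys \eqref{dirac}. The first function therefore solves $H\psi=D^*D\psi=k^2\psi$. Letting $x\to\pm\infty$, we find $\alpha_\pm e^{ikx}+\beta_\pm e^{-ikx}=\psi_\pm(x,\pm k)$. Letting $x\to\mp\infty$ and comparing with \eqref{TR}, we find
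\begin{equation}\label{TRformula}
T(\pm k)=1/d_\pm(k),\qquad R_-(k)=\beta_+(-\infty,k)/d_+(k).
\end{equation}
Hence $\alpha e^{ikx}+\beta e^{-ikx}=\cK$.
\end{proof}

\subsection{The modified distorted Fourier transform}\label{ssec:sharp}
At $k=0$, the system \eqref{ZS} is solved by
\[
\alpha_++\beta_+=\frac1{\alpha_+-\beta_+}=\varphi,\qquad
\alpha_-+\beta_-=\frac1{\alpha_--\beta_-}=\frac{\varphi}{a}.
\]
So $d_\pm(0)=\frac12(a+a^{-1})$, and \eqref{TRformula} gives
\begin{equation}\label{zero}
T_0:=T(0)=\frac{2a}{1+a^2},\quad R_0:=R_-(0)=\frac{a^2-1}{a^2+1},\quad
\cK(x,0+)=a\,\cK(x,0-)=T_0\varphi(x).
\end{equation}
Following \cite{Pol}, define the real numbers
\begin{gather*}
A_+=\frac{\sqrt{1+R_0}+\sqrt{1-R_0}}2,\qquad B_+=\frac{\sqrt{1+R_0}-\sqrt{1-R_0}}2,\\
A_-=\frac{T_0}2\Big(\frac1{\sqrt{1+R_0}}-\frac1{\sqrt{1-R_0}}\Big),\qquad
B_-=\frac{T_0}2\Big(\frac1{\sqrt{1+R_0}}+\frac1{\sqrt{1-R_0}}\Big).
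\end{gather*}
The modified transform is given, for $k>0$, by
\begin{equation}\label{sharp}
\Fs g(k)=A_+\wt g(k)+A_-\wt g(-k),\qquad \Fs g(-k)=B_+\wt g(k)+B_-\wt g(-k).
\end{equation}

\begin{lemma}\label{lem:sharp}
If $g\in L^1$, then $\Fs g(0+)=\Fs g(0-)$.
\end{lemma}

\begin{proof}
By \eqref{zero} and dominated convergence, $\wt g(0+)=a\,\wt g(0-)$. We must therefore check that $a(A_+-B_+)=B_--A_-$. This reads $a\sqrt{1-R_0}=T_0/\sqrt{1-R_0}$, which holds by \eqref{zero}.
\end{proof}

\subsection{The vector field}
Recall $J_t$ from \eqref{defJ}, and define
\[
\cG g(k)=\int\overline{\cL(x,k)}\,g(x)\,dx,\qquad
\cE g(k)=\int\overline{\big(\partial_k\alpha\,e^{ikx}+\partial_k\beta\,e^{-ikx}\big)}\,g(x)\,dx .
\]

\begin{proposition}\label{prop:J}
The operators $\cG$ and $\cE$ are bounded on $L^2$, and $\|\cG g\|_2=\sqrt{2\pi}\,\|g\|_2$. For $g\in\Sigma$ and $t\in\R$,
\begin{equation}\label{identity}
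\partial_k\big(e^{-itk^2}\wt g\,\big)=e^{-itk^2}\big(-i\,\cG J_tg+\cE g\big)\qquad\text{on }\R\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $b$ satisfy the bounds in \eqref{symbols}, and write $b(x,k)=b(-\infty,k)+\int_{-\infty}^x\partial_yb(y,k)\,dy$. For $g\in L^1\cap L^2$, Minkowski's inequality and the ordinary Plancherel theorem give
\[
\Big\|\int b(x,k)e^{\pm ikx}g(x)\,dx\Big\|_{L^2_k}
\lesssim\|g\|_2+\int\langle y\rangle|w(y)|\,\|\mathbf 1_{(y,\infty)}g\|_2\,dy\lesssim\|g\|_2 .
\]
So $\cG$ and $\cE$ are bounded.

Let $g\in C_c^\infty$. Integrating by parts and using \eqref{dirac}, we obtain
\begin{equation}\label{intertwine}
\cG Dg=ik\,\wt g .
\end{equation}
By \eqref{expansion}, it follows that $\|\cG Dg\|_2=\sqrt{2\pi}\|Dg\|_2$. The functions $Dg$ are dense in $L^2$, since a solution of $D^*h=0$ is a multiple of $1/\varphi\notin L^2$. This proves the norm identity.

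Finally, $\partial_k\cK=ix\cL+\partial_k\alpha\,e^{ikx}+\partial_k\beta\,e^{-ikx}$, so that $\partial_k\wt g=-i\cG(xg)+\cE g$. Also $-2itk\,\wt g=-i\cG(-2itDg)$ by \eqref{intertwine}. Adding these two equalities gives \eqref{identity} for $g\in C_c^\infty$. It extends to $\Sigma$ by density, because $J_t:\Sigma\to L^2$ is bounded.
\end{proof}

%-----------------------------------------------
\section{Linear estimates: decay and smoothing}\label{sec:est}

\subsection{Dispersive decay}
We use a standard stationary phase bound (compare \cite[Lemma 3.3]{GPR}), in which part of the derivative of the amplitude is measured in $L^1$.

\begin{lemma}\label{lem:fresnel}
Let $I$ be an open interval. Let $h\in L^1(I)\cap L^\infty(I)$ be locally absolutely continuous, with $|h'|\le h_1+h_2$. Then, for all real $\lambda\neq0$ and $\mu$,
\[
\Big|\int_Ie^{i(\lambda y^2+\mu y)}h(y)\,dy\Big|
\lesssim|\lambda|^{-1/2}\big(\|h\|_\infty+\|h_1\|_1\big)+|\lambda|^{-3/4}\|h_2\|_2 .
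\]
\end{lemma}

\begin{proof}
After completing the square, translating, cutting $I$ at $0$ and reflecting, we may assume that $\mu=0$ and $I\subset(0,\infty)$. Let $E(y)=\int_y^\infty e^{i\lambda z^2}dz$ for $y\ge0$. Scaling and one integration by parts give $|E(y)|\lesssim|\lambda|^{-1/2}\langle|\lambda|^{1/2}y\rangle^{-1}$. Hence $\|E\|_\infty\lesssim|\lambda|^{-1/2}$ and $\|E\|_2\lesssim|\lambda|^{-3/4}$. The integral equals $-\int_IE'h$, and integration by parts bounds it by
\[
2\|E\|_\infty\|h\|_\infty+\|E\|_\infty\|h_1\|_1+\|E\|_2\|h_2\|_2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:decay}
For $g\in\Sigma$ and $t\ne0$,
\[
\|g\|_\infty\lesssim|t|^{-1/2}\|\wt g\|_\infty+|t|^{-3/4}\big(\|\partial_k(e^{-itk^2}\wt g\,)\|_2+\|g\|_2\big).
\]
\end{corollary}

\begin{proof}
Put $p=e^{-itk^2}\wt g$. By \eqref{expansion},
\[
g(x)=\int e^{i(tk^2+xk)}\alpha(x,k)p(k)\,\frac{dk}{2\pi}+\int e^{i(tk^2-xk)}\beta(x,k)p(k)\,\frac{dk}{2\pi}.
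\]
Apply Lemma~\ref{lem:fresnel} on each half-line $\pm k>0$, with $\lambda=t$ and $h_1=0$. By \eqref{symbols}, we can take $h_2\lesssim|\partial_kp|+|p|$.
\end{proof}

\subsection{A smoothing estimate}
The following lemma is the case of the restriction inequality of \cite{Pol} that we need. Its proof is the usual $TT^*$ computation.

\begin{lemma}\label{lem:smoothing}
Suppose that $|G(s,x)|\le|s|^{-1/2}m(x)$ for $s$ between $0$ and $t$, where $m\in L^1$. Then
\[
\Big\|\int_0^te^{-isk^2}\,\cG[G(s)](k)\,ds\Big\|_{L^2_k}\lesssim|t|^{1/4}\|m\|_1 .
\]
\end{lemma}

\begin{proof}
Since $|\cL|\lesssim1$, Fubini's theorem and Minkowski's inequality bound the left side by a constant times
\[
\int\Big\|\int_0^te^{-isk^2}G(s,x)\,ds\Big\|_{L^2_k}dx .
\]
It thus suffices to treat a scalar function with $|h(s)|\le|s|^{-1/2}$, and by conjugation we may assume $t>0$. For $\delta>0$ we have $\big|\int e^{-(\delta+i\sigma)k^2}dk\big|\le\sqrt{\pi/|\sigma|}$. Expanding the square, we get
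\[
\int e^{-\delta k^2}\Big|\int_0^te^{-isk^2}h(s)\,ds\Big|^2dk
\le2\sqrt\pi\int_0^t\frac1{\sqrt s}\int_0^s\frac{ds'}{\sqrt{s'(s-s')}}\,ds=4\pi^{3/2}t^{1/2}.
\]
Now let $\delta\to0$.
\end{proof}

%-----------------------------------------------
\section{The nonlinear term}\label{sec:nonlin}

\subsection{Preliminaries}
Let $u\in C(\R,H^1)$ be the solution of \eqref{NLS}, and put $N=\pm|u|^2u$. We first record two standard facts.

\begin{lemma}\label{lem:H1}
If $\eps_0$ is small, then $\|u(t)\|_{H^1}\lesssim\eps$ for all $t$. Moreover $u,N\in C(\R,\Sigma)$.
\end{lemma}

\begin{proof}
We have $\|u\|_{H^1}^2\simeq q(u)+\|u\|_2^2$ and $\|u\|_4^4\lesssim\|u\|_2^2\|u\|_{H^1}^2$. The conservation of \eqref{conserved} thus gives $\|u\|_{H^1}^2\lesssim\eps^2+\eps^2\|u\|_{H^1}^2$, and the first claim follows.

For a real, bounded and Lipschitz weight $\rho$, the equation gives $\big|\frac{d}{dt}\|\rho u\|_2^2\big|\le4\|\rho u\|_2\|\rho'\partial_xu\|_2$. Letting $\rho$ increase to $(|x|-r)_+$, we obtain
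\[
\|(|x|-r)_+u(t)\|_2\le\|(|x|-r)_+u_0\|_2+2\int_{-|t|}^{|t|}\|\partial_xu(s)\|_{L^2(|x|>r)}\,ds .
\]
The right side tends to $0$ as $r\to\infty$, locally uniformly in $t$. Hence $xu\in C(\R,L^2)$. The claim on $N$ follows because $H^1$ is an algebra contained in $L^\infty$.
\end{proof}

The transform of the profile is $\wt f(t,k)=e^{-itk^2}\wt u(t,k)$, and Duhamel's formula reads
\begin{equation}\label{duhamel}
\wt f(t,k)=\wt{u_0}(k)+i\int_0^te^{-isk^2}\wt N(s,k)\,ds .
\end{equation}
By Lemma~\ref{lem:H1} and Proposition~\ref{prop:J}, the integrand is continuous in $s$ with values in $H^1(\R\setminus\{0\})$. By the same results and the bound $\|\wt g\|_\infty\lesssim\|g\|_1$, the function
\[
X(t):=\|\wt f(t)\|_\infty+\jt^{-1/4}\|\partial_k\wt f(t)\|_2
\]
is continuous and $X(0)\lesssim\eps$. Our bootstrap hypothesis is that, for some $\tau>0$ and $\eta\ge\eps$,
\begin{equation}\label{boot}
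X(t)\le\eta\qquad\text{for }|t|\le\tau .
\end{equation}
Implied constants will not depend on $\tau$ or $\eta$.

\subsection{Decomposition of \texorpdfstring{$J_tN$}{JN}}

\begin{lemma}\label{lem:cubic}
We have
\begin{equation}\label{JN}
J_tN=M-4itwN,\qquad M:=\pm\big(2|u|^2J_tu-u^2\overline{J_tu}\big).
\end{equation}
If \eqref{boot} holds, then for $|t|\le\tau$
\begin{equation}\label{basic}
\|u(t)\|_\infty\lesssim\eta\jt^{-1/2},\qquad\|M(t)\|_2\lesssim\eta^3\jt^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Since $J_t=x-2it\partial_x+2itw$ and $w$ is real,
\[
2|u|^2J_tu-u^2\overline{J_tu}=(x-2it\partial_x+6itw)(|u|^2u),
\]
which is \eqref{JN}. The bound on $u$ follows from Lemma~\ref{lem:H1} for $|t|\le1$, and from Corollary~\ref{cor:decay} for $|t|\ge1$. By Proposition~\ref{prop:J},
\[
\|J_tu\|_2\lesssim\|\partial_k\wt f\|_2+\|u\|_2\lesssim\eta\jt^{1/4}.
\]
The bound on $M$ follows, as $|M|\le3|u|^2|J_tu|$.
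\end{proof}

%-----------------------------------------------
\section{\texorpdfstring{$L^2$}{L2} estimates}\label{sec:L2}

\begin{proposition}\label{prop:L2}
If \eqref{boot} holds, then $\|\partial_k\wt f(t)\|_2\lesssim\eps+\eta^3\jt^{1/4}$ for $|t|\le\tau$.
\end{proposition}

\begin{proof}
Differentiate \eqref{duhamel} in $k$, and use \eqref{identity} and \eqref{JN}:
\[
\partial_k\wt f(t)=\partial_k\wt{u_0}+\int_0^te^{-isk^2}\big(\cG M+i\cE N\big)\,ds-4i\int_0^te^{-isk^2}\,\cG[swN]\,ds .
\]
The first term has $L^2$ norm $\lesssim\eps$. By \eqref{basic},
\[
\|\cG M+i\cE N\|_2\lesssim\|M\|_2+\|u\|_\infty^2\|u\|_2\lesssim\eta^3\js^{-3/4},
\]
so the second has norm $\lesssim\eta^3\jt^{1/4}$. Finally $|swN|\lesssim\eta^3|s|^{-1/2}|w(x)|$ by \eqref{basic}, and Lemma~\ref{lem:smoothing} gives the same bound for the third.
\end{proof}

%-----------------------------------------------
\section{\texorpdfstring{$L^\infty$}{L-infinity} estimates}\label{sec:Linf}

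\begin{proposition}\label{prop:Linf}
If \eqref{boot} holds, then $\|\wt N(t)\|_\infty\lesssim\eta^3\jt^{-1}$ for $|t|\le\tau$.
\end{proposition}

\begin{proof}
For $|t|\le1$ we have $\|\wt N\|_\infty\lesssim\|N\|_1\le\|u\|_\infty\|u\|_2^2\lesssim\eta^3$. For $|t|\ge1$ we factor out the quadratic phase, as in \cite{HN}. Let $P=e^{ix^2/4t}N$. By \eqref{JN},
\[
e^{-ix^2/4t}\,\partial_xP=\frac i{2t}J_tN+wN=\frac i{2t}M+3wN .
\]
Fix $k\ne0$ and write
\[
\wt N(t,k)=\int e^{-i(x^2/4t+kx)}\,\overline{\alpha}\,P\,dx+\int e^{-i(x^2/4t-kx)}\,\overline{\beta}\,P\,dx .
\]
By \eqref{symbols}, each of the amplitudes $h=\overline\alpha P$ and $h=\overline\beta P$ satisfies
\[
|h|\lesssim|u|^3,\qquad|\partial_xh|\lesssim\jx|w|\,|u|^3+|t|^{-1}|M| .
\]
Apply Lemma~\ref{lem:fresnel} with $\lambda=-1/(4t)$, placing the first term of $\partial_xh$ in $L^1$ and the second in $L^2$. Together with \eqref{basic}, this gives
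\[
|\wt N(t,k)|\lesssim|t|^{1/2}\|u\|_\infty^3+|t|^{3/4}\,|t|^{-1}\|M\|_2\lesssim\eta^3|t|^{-1}.\qedhere
\]
\end{proof}

%-----------------------------------------------
\section{Bootstrap argument and concluding remarks}\label{sec:boot}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Existence and uniqueness were recalled in the introduction. By \eqref{duhamel} and Propositions~\ref{prop:L2} and~\ref{prop:Linf}, there is $C_0\ge1$, depending only on $V$, such that $X(0)\le C_0\eps$ and such that \eqref{boot} implies
\begin{equation}\label{improved}
X(t)\le C_0\big(\eps+\eta^3\log(2+|t|)\big)\qquad\text{for }|t|\le\tau .
\end{equation}
Take $\eta=3C_0\eps$ and $c=54C_0^3$, and decrease $\eps_0$ so that $T_\eps\ge2$. For $|t|\le T_\eps$,
\[
\eta^3\log(2+|t|)\le2\eta^3\log T_\eps=\eps .
\]
So for $\tau\le T_\eps$, the hypothesis $X\le3C_0\eps$ on $[-\tau,\tau]$ implies $X\le2C_0\eps$ there. Since $X$ is continuous, $X\le2C_0\eps$ on $[-T_\eps,T_\eps]$. Now \eqref{maindecay} follows from \eqref{basic}.

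It remains to pass to $\Fs$. By \eqref{sharp}, on each half-line $\Fs f(t,k)$ is a fixed linear combination of $\wt f(t,k)$ and $\wt f(t,-k)$. It also equals $e^{-itk^2}\Fs u(t,k)$, which has no jump at $k=0$ by Lemma~\ref{lem:sharp}, since $u(t)\in L^1$. Hence $\Fs f(t)\in H^1(\R)$, and the left side of \eqref{mainprofile} is $\lesssim X(t)\lesssim\eps$.
\end{proof}

\begin{remark}
The second moment of $V$ is used only to obtain $\jx w\in L^1$. The restriction $|t|\le T_\eps$ comes only from the logarithm in \eqref{improved}. To remove it one would need the leading term of $\wt N$ with an integrable remainder. This does not follow from our estimates, because with $\|J_tu\|_2$ of order $t^{1/4}$ both terms in the last display of Section~\ref{sec:Linf} have order $t^{-1}$. Like \cite{Pol}, we make no claim about decay or asymptotics for $|t|>T_\eps$.
\end{remark}

\begin{thebibliography}{99}

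\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CP1} G. Chen and F. Pusateri, \emph{The 1-dimensional nonlinear Schr\"odinger equation with a weighted $L^1$ potential}, Anal. PDE 15 (2022); arXiv:1912.10949.

\bibitem{CP2} G. Chen and F. Pusateri, \emph{On the 1d cubic NLS with a non-generic potential}, Comm. Math. Phys. 405 (2024); arXiv:2205.01487.

\bibitem{CGV} S. Cuccagna, V. Georgiev and N. Visciglia, \emph{Decay and scattering of small solutions of pure power NLS in $\R$ with $p>3$ and with a potential}, Comm. Pure Appl. Math. 67 (2014), 957--981.

\bibitem{Dei} P. Deift, \emph{Applications of a commutation formula}, Duke Math. J. 45 (1978), 267--310.

\bibitem{DT} P. Deift and E. Trubowitz, \emph{Inverse scattering on the line}, Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem{FHMP} C. Frayer, R. O. Hryniv, Ya. V. Mykytyuk and P. A. Perry, \emph{Inverse scattering for Schr\"odinger operators with Miura potentials, I. Unique Riccati representatives and ZS-AKNS systems}, Inverse Problems 25 (2009), 115007; arXiv:0910.0636.

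\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, \emph{The nonlinear Schr\"odinger equation with a potential}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1477--1530; arXiv:1704.00061.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998), 369--389.

\bibitem{KP} J. Kato and F. Pusateri, \emph{A new proof of long-range scattering for critical nonlinear Schr\"odinger equations}, Differential Integral Equations 24 (2011), 923--940.

\bibitem{LS} J. L\"uhrmann and W. Schlag, \emph{Asymptotic stability of the sine-Gordon kink under odd perturbations}, Duke Math. J. 172 (2023); arXiv:2106.09605.

\bibitem{MP} J. Murphy and F. Pusateri, \emph{Almost global existence for cubic nonlinear Schr\"odinger equations in one space dimension}, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1605.03247.

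\bibitem{Nau} I. Naumkin, \emph{Nonlinear Schr\"odinger equations with exceptional potentials}, J. Differential Equations 265 (2018); arXiv:1707.00503.

\bibitem{Pol} N. Polneau, \emph{Long time behavior of small solutions of NLS with non-generic potentials in one dimension}, arXiv:2607.01509 (2026).

\bibitem{Ste} G. Stewart, \emph{Asymptotics for the cubic 1D NLS with a slowly decaying potential}, arXiv:2408.03391 (2024).

\bibitem{Yaf} D. R. Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, Mathematical Surveys and Monographs 158, Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
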